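\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cadlag}{c\`adl\`ag}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[A martingale approach to uniform control of stable local times]{A martingale approach to uniform control\\ of local times of spectrally positive stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stable process, marked jumps, local time approximation, compensator, H\"older continuity}
\subjclass[2020]{60G52, 60J55, 60G55}

\begin{abstract}
We give a short proof of the theorem of Forman, Pal, Rizzolo and Winkel that counts of path-marked jumps approximate the local
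times of a spectrally positive stable process, almost surely and uniformly in space and on compact time intervals. The proof
rests on one observation: the compensator of the count is a mollification of local time. It needs neither excursion theory nor
H\"older regularity of the marks, and it works under a single moment condition, which we show to be necessary. We also derive
their second theorem, on moments of the H\"older constant of local times, from scaling and a maximal inequality for random walks.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix $\alpha\in(0,1)$ and $q>0$. Let $X=(X_t,t\ge0)$ be the spectrally positive stable process with $X_0=0$ and
$\bE(e^{-\eta X_t})=\exp(t\eta^{1+\alpha})$, $\eta\ge 0$. Let $Z\colon\bR\to[0,\infty)$ be a random \cadlag\ function that
vanishes outside $[0,1)$, and write
$$\overline Z=\sup_{u\in\bR}Z(u),\qquad Z^{(x)}(u)=x^qZ(u/x),\quad x>0,\ u\in\bR.$$
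Given $X$, attach to the jump times $t$ independent marks $Z_t$, where $Z_t$ has the law of $Z^{(x)}$ if $\Delta X_t=x$. At all
other times put $Z_t=0$. The number $Z_t(y-X_{t-})$ is thought of as the mass that the jump at time $t$ carries at level $y$, and
$$m_h(y,t)=\#\{0\le s\le t\colon Z_s(y-X_{s-})\ge h\},\qquad h>0,\ y\in\bR,\ t\ge0,$$
counts the masses of size at least $h$ at that level. Forman, Pal, Rizzolo and Winkel \cite{FPRW} showed that these counts
recover the jointly continuous local times $(\ell^y(t),y\in\bR,t\ge0)$ of $X$ at all levels at once. This is what identifies
diversity with local time in their construction of interval partition diffusions \cite{FPRW2}. Our main purpose is to give a
short proof of their result, in the following stronger form.

\begin{theorem}\label{thm1} Suppose that
\begin{equation}\label{moment}\bE\big(\overline Z^{\,(1+\alpha)/q}\big)<\infty\end{equation}
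and that $c:=(1+\alpha)(\Gamma(1-\alpha))^{-1}\bE((Z(U))^{\alpha/q})>0$, where $U$ is uniform on $[0,1]$ and independent of $Z$.
Then almost surely
$$\lim_{h\downarrow0}\,\sup_{0\le t\le T}\,\sup_{y\in\bR}\left|\frac{h^{\alpha/q}}{c}m_h(y,t)-\ell^y(t)\right|=0
  \qquad\mbox{for all }T>0.$$
\end{theorem}

In \cite[Theorem 1]{FPRW} it is assumed that $q>\alpha$, that $Z(0)=Z(1)=0$, and that $Z$ is H\"older continuous with a H\"older
constant $D_\gamma$ that has all moments. Then $\overline Z\le D_\gamma$, so \eqref{moment} holds, and Theorem \ref{thm1} contains
that result.

The proof in \cite{FPRW} builds on work of Khoshnevisan \cite{Kho} for Brownian motion and runs each level on its own local time
clock. It requires the law of the crossing jump under the It\^o excursion measure, moderate deviations for a thinned Poisson
process at an independent exponential time, a H\"older bound valid for all marks simultaneously, and a separate argument for
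levels with little local time. We keep the original clock for all levels, and none of these steps is then needed. By scaling and
the occupation density formula, the compensator of $h^{\alpha/q}m_h(y,\cdot)$ is
$$t\mapsto\int_\bR g(u)\,\ell^{y-h^{1/q}u}(t)\,du$$
for a fixed function $g\ge0$ of integral $c$. This converges uniformly to $c\ell^y(t)$ simply because $\ell$ is continuous. An
exponential martingale ties counts to compensators on a lattice of levels. Between lattice points, $m_h$ is at least the number
of marks that reach $h$ everywhere on a lattice cell, and at most the number that do so somewhere on it. The argument aims at the
limit only, and not at the rates that appear as an intermediate step in \cite{FPRW}.

The individual tools are classical. At a fixed level, local time has long been constructed from counts of jumps or excursions;
see Getoor \cite{Get} and Fristedt and Taylor \cite{FT}. For other constructions that are uniform in the level, see Barlow,
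Perkins and Taylor \cite{BPT}. The use of a lattice with the Borel--Cantelli lemma is as in \cite{Kho,FPRW}. Our exponential
inequality is a standard one of Freedman's type \cite{Fre}, and the comparison on cells is the bracketing device from
Glivenko--Cantelli theory \cite[Section 2.4]{VW}.

Since marks may be discontinuous, we can take $q=1$ and $Z=1_{[0,1)}$, for which $c=(1+\alpha)/\Gamma(1-\alpha)$. Theorem
\ref{thm1} then reads as follows.

\begin{corollary}\label{corheight} Let $m_h'(y,t)=\#\{0\le s\le t\colon X_{s-}\le y<X_s,\ \Delta X_s\ge h\}$. Then almost surely
$$\lim_{h\downarrow0}\,\sup_{0\le t\le T}\,\sup_{y\in\bR}\left|\frac{\Gamma(1-\alpha)}{1+\alpha}h^\alpha m_h'(y,t)-\ell^y(t)\right|=0
  \qquad\mbox{for all }T>0.$$
\end{corollary}

This case is singled out in \cite{FPRW} as one that the method there does not cover, and \cite[Section 4.1]{FPRW} obtains
convergence along lattices and a uniform upper bound instead.

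The other main result of \cite{FPRW} concerns the spatial regularity of local times up to the inverse local times
$\tau^x(s)=\inf\{t\ge0\colon\ell^x(t)>s\}$. It also has a short proof, which is independent of our proof of Theorem \ref{thm1}.

\begin{theorem}[{\cite[Theorem 3]{FPRW}}]\label{thmholder} Let $b>0$ and $\nu\in(0,\alpha/2)$. Let $S\ge0$ be a random variable,
possibly dependent on $X$, all of whose moments are finite. Then the same is true of
$$D=\sup_{0\le t\le\tau^0(S)}\,\sup_{0\le x<y\le b}\frac{|\ell^y(t)-\ell^x(t)|}{|y-x|^\nu}.$$
\end{theorem}

The original proof uses an explicit hitting time distribution, scale functions, and a version of $X$ restricted to $[0,b]$. Xu
\cite{Xu} later obtained moment bounds for the H\"older constant of the single profile $y\mapsto\ell^y(\tau^0(s))$ from a
stochastic Volterra equation. We read $\ell^y$ on the clock $\tau^x$, an idea familiar from the study of continuity of local
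times (see Barlow \cite{Bar} and \cite[Section V.3]{Ber}), and scaling reduces all pairs $x<y$ to one random walk. The last two
steps, Cauchy--Schwarz for a random horizon and Kolmogorov's criterion in a Banach space, are taken from \cite{FPRW}.

Finally, the moment condition in Theorem \ref{thm1} cannot be weakened.

\begin{proposition}\label{propsharp} If \eqref{moment} fails, then almost surely, for all $h>0$ and $T>0$, there is a level
$y\in\bR$ with $m_h(y,T)=\infty$.
\end{proposition}

Section \ref{secprel} records the standard facts needed for Theorem \ref{thm1}. Section \ref{secapprox} contains the proofs of
Theorem \ref{thm1} and Proposition \ref{propsharp}, and Section \ref{secholder} that of Theorem \ref{thmholder}. No result of
\cite{FPRW} is used. References to numbered statements and sections of \cite{FPRW} are to the 2016 arXiv version.

\section{Preliminaries on local times and marked jumps}\label{secprel}

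\noindent By Boylan's theorem \cite{Boy} (see also \cite[Chapter V]{Ber}), almost surely $(y,t)\mapsto\ell^y(t)$ is continuous and
\begin{equation}\label{occ}\int_0^t\varphi(X_s)ds=\int_\bR\varphi(z)\ell^z(t)dz
  \qquad\mbox{for all $t\ge0$ and all Borel $\varphi\ge0$.}\end{equation}
For $t\le T$, both $\ell^y(t)$ and $m_h(y,t)$ vanish when $y$ is outside the compact interval $[\inf_{[0,T]}X,\sup_{[0,T]}X]$. In
particular, $\ell$ is bounded and uniformly continuous on $\bR\times[0,T]$, so
$$L_T:=\sup_{y\in\bR}\ell^y(T)<\infty\qquad\mbox{and}\qquad
  w_T(r):=\sup_{t\le T}\,\sup_{|x-y|\le r}|\ell^x(t)-\ell^y(t)|\longrightarrow0\quad\mbox{as }r\downarrow0.$$
Note that $w_T\le L_T$.

The L\'evy measure of $X$ is
$$\Pi(dx)=ax^{-2-\alpha}dx,\quad x>0,\qquad\mbox{where }a=\frac{\alpha(1+\alpha)}{\Gamma(1-\alpha)}.$$
The marked jumps $(\Delta X_t,Z_t)$ form a Poisson point process with intensity $\Pi(dx)\bP(Z^{(x)}\in df)$, and we work in its
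augmented natural filtration, to which $X$ is adapted. We use the compensation formula \cite[Section II.1]{JS} in this form. For a
measurable set $B$ of pairs (level, path), let $N_t$ be the number of jump times $s\le t$ with $(X_{s-},Z_s)\in B$, and let
\begin{equation}\label{comp}A_t=\int_0^tds\int_0^\infty\Pi(dx)\,\bP\big((z,Z^{(x)})\in B\big)\Big|_{z=X_s}.\end{equation}
If $A$ is finite-valued, then so is $N$, and $N-A$ is a local martingale. We call $A$ the \emph{compensator} of $N$.

\begin{lemma}\label{lmexp} If $A$ is finite-valued, then for all $\eta\in(0,1]$
$$\bP\big(|N_t-A_t|>\eta A_t+\eta^{-2}\mbox{ for some }t\ge0\big)\le2e^{-1/\eta}.$$
\end{lemma}
\begin{proof} Let $\theta=\pm\eta$ and $M_t=\exp(\theta N_t-(e^\theta-1)A_t)$. As $N$ has unit jumps and $A$ is continuous,
$dM_t=(e^\theta-1)M_{t-}\,d(N_t-A_t)$. So $M$ is a positive local martingale with $M_0=1$, hence a supermartingale, and
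$\sup_tM_t\le e^{1/\eta}$ with probability at least $1-e^{-1/\eta}$. On this event, for all $t\ge0$,
$$\theta(N_t-A_t)=\log M_t+(e^\theta-1-\theta)A_t\le\eta^{-1}+\eta^2A_t.$$
Divide by $\eta$ and combine the two signs.
\end{proof}

\section{Uniform approximation of local times}\label{secapprox}

\subsection{Auxiliary results for the proof of Theorem \ref{thm1}}

Assume \eqref{moment}. For $\delta>0$ and $u\in\bR$, let
$$g^+_\delta(u)=\int_0^\infty\Pi(dx)\,\bP\Big(\sup_{[u,u+\delta]}Z^{(x)}\ge1\Big),\qquad c_\delta^+=\int_\bR g_\delta^+(u)du,$$
and define $g_\delta^-$ and $c_\delta^-$ in the same way with $\inf$ in place of $\sup$. By right-continuity, these suprema and
infima can be taken over the points $u+r\delta$ with rational $r\in[0,1]$, so they are jointly measurable in $u$ and the path.

\begin{lemma}\label{lmconst} We have $c_\delta^-\le c\le c_\delta^+<\infty$, and $c_\delta^\pm\to c$ as $\delta\downarrow0$.
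\end{lemma}
\begin{proof} Substituting $u=xv$, we find
\begin{align*}\int_0^\infty\Pi(dx)\int_\bR du\,\bP\big(Z^{(x)}(u)\ge1\big)
  &=a\int_0^\infty x^{-1-\alpha}\,\bP\big(x^qZ(U)\ge1\big)dx\\
  &=\frac a\alpha\,\bE\big((Z(U))^{\alpha/q}\big)=c,\end{align*}
and the value is the same with ``$>1$'' in place of ``$\ge1$''. In particular, $c_\delta^-\le c\le c_\delta^+$. The event in
$g_\delta^+(u)$ requires $u\in[-\delta,x]$ and $x^q\overline Z\ge1$, so
$$c_\delta^+\le\int_0^\infty(x+\delta)\,\bP\big(x^q\overline Z\ge1\big)\Pi(dx)
  =\frac a\alpha\,\bE\big(\overline Z^{\,\alpha/q}\big)+\frac{a\delta}{1+\alpha}\,\bE\big(\overline Z^{\,(1+\alpha)/q}\big)<\infty.$$
As $\delta\downarrow0$, the supremum of $Z^{(x)}$ over $[u,u+\delta]$ decreases to $Z^{(x)}(u)$, and the infimum increases to
$Z^{(x)}(u)$. So the events in $g_\delta^+(u)$ decrease to $\{Z^{(x)}(u)\ge1\}$, while those in $g_\delta^-(u)$ increase to an
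event between $\{Z^{(x)}(u)>1\}$ and $\{Z^{(x)}(u)\ge1\}$. Dominated convergence gives both limits.
\end{proof}

Now fix $\delta>0$. For integers $n\ge1$, consider the lattice $K_n=\{k\delta/n\colon k\in\bZ,\ |k|\le n^2\}$ and the counts
$$N_n^+(y,t)=\#\Big\{0\le s\le t\colon\sup_{y\le z\le y+\delta/n}Z_s(z-X_{s-})\ge n^{-q}\Big\}.$$
Define $N_n^-(y,t)$ in the same way with $\inf$ in place of $\sup$.

\begin{proposition}\label{proplattice} Almost surely, for all $T>0$,
$$\lim_{n\to\infty}\,\sup_{0\le t\le T}\,\max_{y\in K_n}\big|n^{-\alpha}N_n^\pm(y,t)-c_\delta^\pm\ell^y(t)\big|=0.$$
\end{proposition}
\begin{proof} We treat $N^+_n$; for $N_n^-$, replace the supremum over the cell by the infimum and $g_\delta^+,c_\delta^+$ by
$g_\delta^-,c_\delta^-$. We have $n^qZ^{(x)}(v)=Z^{(nx)}(nv)$, and the image of $\Pi$ under $x\mapsto nx$ is $n^{1+\alpha}\Pi$.
Hence, for all $v\in\bR$,
$$\int_0^\infty\Pi(dx)\,\bP\Big(\sup_{[v,v+\delta/n]}Z^{(x)}\ge n^{-q}\Big)=n^{1+\alpha}g_\delta^+(nv).$$
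By \eqref{comp} and \eqref{occ}, the compensator $A_n(y,\cdot)$ of $N_n^+(y,\cdot)$ therefore satisfies
$$n^{-\alpha}A_n(y,t)=n\int_0^tg_\delta^+\big(n(y-X_s)\big)ds=\int_\bR g_\delta^+(u)\,\ell^{y-u/n}(t)\,du.$$
For $t\le T$, this is at most $c_\delta^+L_T<\infty$, and by dominated convergence
\begin{equation}\label{mollify}\sup_{0\le t\le T}\,\sup_{y\in\bR}\big|n^{-\alpha}A_n(y,t)-c_\delta^+\ell^y(t)\big|
  \le\int_\bR g_\delta^+(u)\,w_T(|u|/n)\,du\longrightarrow0.\end{equation}
Apply Lemma \ref{lmexp} with $\eta=n^{-\alpha/3}$ at each of the $2n^2+1$ levels in $K_n$. As
$\sum_n(2n^2+1)\exp(-n^{\alpha/3})<\infty$, the Borel--Cantelli lemma shows that almost surely, for all large $n$, all
$y\in K_n$ and all $0\le t\le T<\infty$,
$$n^{-\alpha}\big|N_n^+(y,t)-A_n(y,t)\big|\le n^{-\alpha/3}\big(n^{-\alpha}A_n(y,t)+1\big)\le n^{-\alpha/3}\big(c_\delta^+L_T+1\big).$$
Together with \eqref{mollify}, this proves the claim.
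\end{proof}

\subsection{Proofs of Theorem \ref{thm1} and Proposition \ref{propsharp}}

\begin{proof}[Proof of Theorem \ref{thm1}] Work on an almost sure event on which Proposition \ref{proplattice} holds for all
rational $\delta>0$. Fix such a $\delta$, and fix $T>0$. For $n$ large, $X$ stays in $[-\delta n,\delta n]$ up to time $T$, so
only levels $y$ in this interval matter. For each of them there is $y'\in K_n$ with $y'\le y\le y'+\delta/n$, and then for $t\le T$
$$N_n^-(y',t)\le m_{n^{-q}}(y,t)\le N_n^+(y',t)\qquad\mbox{and}\qquad|\ell^y(t)-\ell^{y'}(t)|\le w_T(\delta/n).$$
Since $c_\delta^-\le c\le c_\delta^+$, Proposition \ref{proplattice} yields
$$\limsup_{n\to\infty}\,\sup_{0\le t\le T}\,\sup_{y\in\bR}\big|n^{-\alpha}m_{n^{-q}}(y,t)-c\ell^y(t)\big|\le(c_\delta^+-c_\delta^-)L_T.$$
The left side does not depend on $\delta$, so it is zero by Lemma \ref{lmconst}. Finally, if $(n+1)^{-q}\le h\le n^{-q}$, then
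$$(n+1)^{-\alpha}m_{n^{-q}}(y,t)\le h^{\alpha/q}m_h(y,t)\le n^{-\alpha}m_{(n+1)^{-q}}(y,t),$$
and both bounds converge to $c\ell^y(t)$ uniformly on $\bR\times[0,T]$, because $(n+1)/n\to1$ and $L_T<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsharp}] Marks whose supremum exceeds $h$ arrive at rate
$$\int_0^\infty\bP\big(x^q\overline Z>h\big)\Pi(dx)=\frac a{1+\alpha}\,h^{-(1+\alpha)/q}\,\bE\big(\overline Z^{\,(1+\alpha)/q}\big)=\infty.$$
So almost surely, for every $h>0$, every nonempty open time interval contains infinitely many of them. Also, almost surely
$\inf_{t<T}X_t<0$ for every $T>0$; see \cite[Section VII.1]{Ber}. Fix $h$ and $T$. Having no negative jumps, $X$ visits every
level of $J=(\inf_{t<T}X_t,0)$ before time $T$.

Start from any nondegenerate compact interval $I_0\subset J$. Given a nondegenerate compact interval $I_{k-1}\subset J$, the process
visits its midpoint before $T$, and by right-continuity it stays in $I_{k-1}$ during a nonempty open subinterval of $(0,T)$. In
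that subinterval choose $t_k\notin\{t_1,\ldots,t_{k-1}\}$ with $\sup Z_{t_k}>h$. As $Z_{t_k}$ is right-continuous, there is a
nondegenerate compact interval $I_k\subset[X_{t_k-},X_{t_k}]\subset I_{k-1}$ on which $Z_{t_k}(\,\cdot-X_{t_k-})>h$. Any
$y\in\bigcap_kI_k$ has $m_h(y,T)=\infty$.
\end{proof}

\section{Uniform H\"older continuity of local times}\label{secholder}

\subsection{Local time differences up to inverse local times}

Write $\bP_z$ for the law of $X$ started from $z$, and $\|\cdot\|_p$ for the $L^p$ norm, under $\bP=\bP_0$ unless stated
otherwise. We use the following standard facts \cite[Chapters V and VIII]{Ber}. Local times are additive functionals. Under every
$\bP_z$, the stopping time $\tau^x(s)$ is a.s.\ finite, with $X_{\tau^x(s)}=x$ and $\ell^x(\tau^x(s))=s$. For $\lambda>0$ and
$x\in\bR$, the process $(X_{\lambda^{1+\alpha}t}-x)/\lambda$, $t\ge0$, has law $\bP_{-x/\lambda}$ under $\bP$. By \eqref{occ}, its
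local times are
\begin{equation}\label{scaling}(y,t)\mapsto\lambda^{-\alpha}\ell^{x+\lambda y}(\lambda^{1+\alpha}t).\end{equation}
For $x<y$ and $s\ge0$, let
$$V_{x,y}(s)=\sup_{0\le t\le\tau^x(s)}|\ell^y(t)-\ell^x(t)|.$$

\begin{lemma}\label{lmwalk} For each $p\ge2$ there is $C_p<\infty$ such that for all $x<y$ and $s\ge0$
$$\|V_{x,y}(s)\|_p\le C_p\,(y-x)^{\alpha/2}\big(s+(y-x)^\alpha\big)^{1/2}.$$
\end{lemma}
\begin{proof} By \eqref{scaling} with $\lambda=y-x$, the variable $V_{x,y}(s)$ has the law of
$\lambda^\alpha V_{0,1}(s\lambda^{-\alpha})$ under $\bP_{-x/\lambda}$. As $V_{0,1}$ is nondecreasing, it suffices to bound the
$L^p(\bP_z)$ norm of $V_{0,1}(k)$ by $C_p\sqrt k$, for all $z\in\bR$ and all integers $k\ge1$.

Let $\Sigma_0=0$ and $\Sigma_j=\ell^1(\tau^0(j))$, $j\ge1$. Since $\ell^0$ and $\ell^1$ are nondecreasing,
\begin{equation}\label{walk}V_{0,1}(k)\le1+\max_{1\le j\le k}|\Sigma_j-j|.\end{equation}
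By the strong Markov property, the increments $\Sigma_j-\Sigma_{j-1}$, $j\ge2$, are under $\bP_z$ independent, each with the law
of $\Sigma_1$ under $\bP_0$. We need their moments and their mean.

Choose $r>0$ with $\rho:=\bP_1(\Sigma_1>r)<1$. For $i\ge0$ we have $\{\Sigma_1>ir\}=\{\tau^1(ir)<\tau^0(1)\}$. On this event,
$\Sigma_1$ can exceed $(i+1)r$ only if, after time $\tau^1(ir)$, the process collects more than $r$ units of local time at $1$
before its further local time at $0$ exceeds $1$. So the strong Markov property gives
$\bP_z(\Sigma_1>(i+1)r)\le\rho\,\bP_z(\Sigma_1>ir)$. Hence each moment of $\Sigma_1$ under $\bP_z$ is bounded uniformly in $z$.

Under $\bP_0$, the law of large numbers gives $\Sigma_k/k\to\bE(\Sigma_1)$. On the other hand, by \eqref{scaling} with $x=0$ and
$\lambda=k^{1/\alpha}$, the variable $\Sigma_k/k$ has the law of $\ell^{1/\lambda}(\tau^0(1))$, which tends to
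$\ell^0(\tau^0(1))=1$ as $k\to\infty$, by continuity. So $\bE(\Sigma_1)=1$.

For independent, identically distributed centred variables $Y_i$ and $p\ge2$, the inequalities of Doob and of Marcinkiewicz and
Zygmund give $\|\max_{j\le k}|Y_1+\cdots+Y_j|\,\|_p\le C_p'\sqrt k\,\|Y_1\|_p$. Apply this to $Y_i=\Sigma_{i+1}-\Sigma_i-1$, and
add the uniformly bounded norm of $\Sigma_1-1$. By \eqref{walk}, the required bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmholder}}

\begin{proof}[Proof of Theorem \ref{thmholder}] Let $p\ge2$ and $0\le x<y\le b$. For any random variable $R\ge0$, we have
$V_{x,y}(R)\le\sum_{k\ge1}V_{x,y}(k)1_{\{1+R\ge k\}}$, and $\bP(1+R\ge k)^{1/(2p)}\le k^{-2}\|1+R\|_{4p}^2$ by Markov's
inequality. By Cauchy--Schwarz and Lemma \ref{lmwalk},
\begin{equation}\label{random}\|V_{x,y}(R)\|_p\le\sum_{k\ge1}\|V_{x,y}(k)\|_{2p}\,k^{-2}\,\|1+R\|_{4p}^2
  \le C_{p,b}\,\|1+R\|_{4p}^2\,(y-x)^{\alpha/2},\end{equation}
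where $C_{p,b}=C_{2p}(1+b^\alpha)^{1/2}\sum_kk^{-3/2}$.

We use \eqref{random} twice. First, let $R_x=\ell^x(\tau^0(S))$. Then $R_0=S$ and $R_x\le S+V_{0,x}(S)$ for $x>0$, so each moment
of $R_x$ is bounded uniformly in $x\in[0,b]$. Second, $\tau^0(S)\le\tau^x(R_x)$, so for a constant $C$ that does not depend on
$x$ and $y$,
$$\Big\|\sup_{0\le t\le\tau^0(S)}|\ell^y(t)-\ell^x(t)|\,\Big\|_p\le\|V_{x,y}(R_x)\|_p\le C(y-x)^{\alpha/2}.$$
Kolmogorov's criterion \cite[Theorem I.2.1]{RY} says that if a continuous Banach-valued process $(F_x,0\le x\le b)$ has
increments of $L^p$ norm at most $C|y-x|^\beta$, then its $\nu$-H\"older constant is in $L^p$ for $0<\nu<\beta-1/p$. Take
$\beta=\alpha/2$ and $F_x=\ell^x(\,\cdot\wedge\tau^0(S))$, in the space of continuous functions on $[0,\infty]$ with the supremum
norm. The $\nu$-H\"older constant of $F$ is $D$, so $D\in L^p$ for all large $p$, and hence for all $p$.
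\end{proof}

\end{document}
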